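\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}
\newcommand{\Pp}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\Small}{\mathrm{Small}}
\newcommand{\Thr}{\mathrm{Thr}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

{\large
\begin{center}
Existential monadic second order logic of undirected graphs: two variables break convergence when the average degree grows
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{center}
Abstract
\end{center}

Le Bars conjectured that existential monadic second order (EMSO) sentences with 2 first order variables obey the zero-one law on $G(n,1/2)$. Popova and Zhukovskii found such a sentence whose probability does not converge, and Akhmejanova and Zhukovskii extended this to every constant edge probability. We prove non-convergence for every smoothly varying $p=p(n)$ with $np(1-p)\to\infty$, with lower limit $0$ and upper limit $1$. A single sentence serves all such $p\leq\ln^{-5}n$, in particular $p=n^{-\alpha}$ for all $\alpha\in(0,1)$. In this range, smoothness can be replaced by any computable lower bound on $np$ that tends to infinity.

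\section{Introduction}

First order (FO) formulae about graphs use vertex variables, the relations $\sim$ (adjacency) and $=$, connectives and quantifiers. Monadic second order (MSO) formulae may also quantify over sets of vertices. An {\it EMSO sentence} has the form $\exists X_1\ldots\exists X_m\,\varphi$, where the $X_i$ are set variables and $\varphi$ is first order. Its {\it FO quantifier depth} is the quantifier depth of $\varphi$. If this depth is at most 2, then 2 vertex variables suffice, and we speak of a {\it two-variable sentence}.

In the random graph $G(n,p)$, each pair of vertices of $V=\{1,\ldots,n\}$ is an edge independently with probability $p$. A class of sentences obeys the {\it convergence law} if $\Pp(G(n,p)\models\phi)$ has a limit for each $\phi$ in the class, and the {\it zero-one law} if this limit is always $0$ or $1$. An event holds {\it a.a.s.} if its probability tends to $1$.\\

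For constant $p$, FO sentences obey the zero-one law~\cite{Glebskii,Fagin}. For $p=1/2$, Kaufmann and Shelah~\cite{KS} disproved the MSO convergence law, and Le Bars~\cite{LB} disproved the EMSO convergence law. Le Bars conjectured that the zero-one law survives for EMSO sentences with 2 FO variables. Zhukovskii~\cite{Z} gave a non-convergent two-variable sentence for two irrational values of $p$. Popova and Zhukovskii~\cite{PZ} did so for $p=1/2$ and for a dense set of constants, and Akhmejanova and Zhukovskii~\cite{AZ} found one sentence for all constant $p$. In both papers the upper limit is shown to be positive for $p=1/2$.

For $p\to0$, the examples known to us use more vertex variables. Tyszkiewicz~\cite{T} disproved the MSO convergence law for $p=n^{-\alpha}$, $0<\alpha<1$. Egorova and Zhukovskii~\cite{EZ} disproved the EMSO convergence law for these $p$, with a sentence for each range $\alpha<1-\delta$. For $p=c/n$, Shelah and Spencer~\cite{SS} showed that the MSO convergence law holds if $c<1$ and fails if $c>1$.

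We show that two variables suffice as soon as the average degrees of the graph and of its complement tend to infinity and $p$ varies smoothly. Defining arithmetic inside a random graph in order to obtain non-convergence is an idea of~\cite{KS}, also used in~\cite{SS}. The difficulty here is that two variables cannot even say that a vertex has at most one neighbor in a set. We compare cardinalities approximately instead, using the unstable fixed point of the map $x\mapsto np\,e^{-x}$. We then recover the integers from the fact that degrees are integers. For large $p$ we also use a variant of the triples of mutually non-adjacent dominating sets introduced in~\cite{AZ}.\\

Section~\ref{main} contains the main theorems and their proofs. In Section~\ref{related} we derive some consequences and describe what remains open, notably the case $np=\Theta(1)$.

\section{Disproving the convergence law}
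\label{main}

Call a sequence $p=p(n)\in(0,1)$ {\it smooth} if
$$
|p(n+1)-p(n)|=o\bigl(p(n)(1-p(n))/\ln n\bigr).
$$
Constants, $1/\ln n$, $n^{-\alpha}$ and $(\ln\ln n)/n$ are smooth. If $p$ is smooth, so is $1-p$.

\begin{theorem}\label{one}
Let $p$ be smooth and $np(1-p)\to\infty$. There is an EMSO sentence $\phi$ with FO quantifier depth 2 such that
$$
\liminf_{n\to\infty}\Pp(G(n,p)\models\phi)=0,\qquad\limsup_{n\to\infty}\Pp(G(n,p)\models\phi)=1.
$$
The sentence can be taken from a fixed list of four, and the same sentence works for all such $p\leq\ln^{-5}n$.
\end{theorem}

We deduce this from two theorems that do not assume smoothness. In them, and in all lemmas, $n$ may run through any infinite set of integers. Write $\ln_h$ and $\exp_h$ for the $h$-fold iterates of $\ln$ and $\exp$. A set $\A\subset\mathbb{N}$ is {\it elementary} if, for some $h$, membership of $z$ is decidable in time $\exp_h(z)$. Given $\A$, call a real number $d$ {\it $h$-positive} if all integers in $[\ln_hd,d]$ belong to $\A$, and {\it $h$-negative} if none does.

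\begin{theorem}\label{sparse}
For every elementary set $\A$ there are $h\in\mathbb{N}$ and a two-variable sentence $\phi$ with the following property. Let $np\to\infty$ and $p\leq\ln^{-5}n$. Then $\phi$ is a.a.s. true on $G(n,p)$ if $np$ is $h$-positive, and a.a.s. false if $np$ is $h$-negative.
\end{theorem}

\begin{theorem}\label{dense}
Put $m=2000$, $s=4m+3$ and $\beta=mnp(1-p)^{s-1}$. There is a two-variable sentence $\psi$ with the following property. Let $p\leq0.6$, and let $x=x(n)\to\infty$ satisfy $\beta p^x=(1+o(1))x$. Then $\psi$ is a.a.s. true on $G(n,p)$ if $x$ is an integer, and a.a.s. false if $x+\frac12$ is an integer.
\end{theorem}

\subsection{Notation}

Throughout, $G=G(n,p)$, $d=np$ and $L=\ln d$. The {\it weight} of a set $X\subset V$ is $w(X)=p|X|$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $M(X)$ for the set of vertices outside $X$ with none. Put $N[X]=X\cup N(X)$. A set is {\it colorable} if it induces a 10-colorable graph.

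A relation between sets of vertices is {\it definable} if one EMSO formula of FO quantifier depth 2 expresses it in all graphs. Boolean identities between sets are definable. So are ``$|X|=1$'', ``$Y=N(X)$'', ``$Y$ is the set of common neighbors of $X$'' and ``$X$ is colorable''. Definable relations are closed under $\wedge$, $\vee$, existential quantification over sets (hence over vertices), and relativization to an induced subgraph. We build all formulae by these operations, so the FO depth never exceeds 2.

For a binomial variable $\xi$, $u>0$ and $0<\varepsilon\leq1$, we use the Chernoff bounds~\cite[Section 2.1]{JLR}
$$
\Pp(|\xi-\E\xi|>\varepsilon(\E\xi+u))\leq2e^{-\varepsilon^2u/3},\qquad\Pp(\xi\leq\E\xi/2)\leq e^{-\E\xi/8},
$$
and $\Pp(\xi\geq u)\leq e^{-u}$ for $u\geq7\E\xi$. For $0<y\leq d$, there are at most $(ed/y)^{y/p}$ sets of weight at most $y$.

\subsection{Small sets}

In this subsection $p\leq1/100$, and $d$ exceeds a large constant. Put $t=\lceil d^{-1/3}/p\rceil$. A graph on $V$ is {\it typical} if the following hold.
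\begin{itemize}
\item[(T1)] Any two disjoint sets of weight at least $3L$ are joined by an edge.
\item[(T2)] If $w(C)\leq L/10$ and $E$ is a $t$-set disjoint from $C$, then $|M(C)\cap N(E)|\geq d^{0.8}t$.
\item[(T3)] If $w(F)\leq31d^{-1/3}$, then the set of vertices outside $F$ with at least 4 neighbors in $F$ has weight at most $L/10$.
\item[(T4)] If $w(N[X])\leq150L$, then $w(X)\leq L^2/d$.
\end{itemize}
It is {\it thin} if every set of weight at most $2d^{-1/3}$ is colorable.

\begin{lemma}\label{typical}
$G$ is typical with probability at least $1-e^{-1/p}$, and thin with probability at least $1-2d^{-1/3}$.
\end{lemma}

\begin{proof}
(T1) With $k=\lceil3L/p\rceil$, the failure probability is at most $(en/k)^{2k}e^{-pk^2}\leq d^{-k}$.

(T2) For fixed $C,E$, the size in question is binomial with mean at least $\frac n2d^{-0.11}\frac{pt}2=d^{0.89}t/4$. There are at most $\exp(L^2/p+2Lt)$ pairs, and $1/p\leq d^{1/3}t$. So the failure probability is at most $\exp(-d^{0.8}t)\leq\exp(-d^{0.4}/p)$.

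(T3) For fixed $F$, the expected weight is at most $d\,w(F)^4=O(d^{-1/3})$. It exceeds $L/10$ with probability at most $e^{-L/(10p)}$, and there are $\exp(O(d^{-1/3}L/p))$ sets $F$.

(T4) It suffices to show $w(N[X])>150L$ for all sets of size $k=\lfloor L^2/(dp)\rfloor+1$. Here $|N[X]|$ dominates a binomial variable with mean at least $dk/2$, and $dk/4>150L/p$. The failure probability is at most $d^{2k}e^{-dk/16}\leq e^{-L^2/(20p)}$.

The four probabilities sum to less than $e^{-1/p}$. Finally, for $y=kp\leq2d^{-1/3}$, the expected number of $k$-sets spanning at least $5k$ edges is at most $\bigl(\frac{ed}y(\frac{ey}{10})^5\bigr)^k\leq d^{-k/3}$. If there are no such sets, every set of weight at most $2d^{-1/3}$ induces a 9-degenerate graph.
\end{proof}

In a typical graph, colorable sets have weight at most $70L$ by (T1). By (T2),
\begin{equation}\label{light}
w(C)\leq L/10\quad\Longrightarrow\quad w(M(C))\geq d^{0.4}.
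\end{equation}

\begin{lemma}\label{small}
There is a definable property $\Small$ such that, in a typical graph, $\Small(C)$ implies $w(C)\leq150L$. In a thin typical graph, $w(C)\leq4L$ implies $\Small(C)$.
\end{lemma}

\begin{proof}
Let $\Small_0(C)$ say that there are disjoint sets $F_1,\ldots,F_{31}\subset M(C)$ such that, with $F=\bigcup F_j$ and $Q=\bigcap N(F_j)$, both $V\setminus(C\cup F\cup Q)$ and $M(Q)$ are colorable. Let $\Small(C)$ say that $C$ is a union of 50 sets satisfying $\Small_0$. It suffices to prove that $\Small_0(C)$ implies $w(C)<3L$, and that it follows from $w(C)\leq L/10$ in the thin case.

Assume $\Small_0(C)$. By~(\ref{light}), $w(Q)>L/10$. By (T3), $w(F)>31d^{-1/3}$, so some $F_j$, say $F_1$, contains a $t$-set $E$. Suppose that $w(F)<3L$. Then $w(F_j)<L/10$ for some $j\geq2$, and $M(F_j)\cap N(E)$ has weight at least $d^{0.4}$ by (T2). But this set avoids $C$ and $Q$, so its weight is at most $3L+70L$, a contradiction. Hence $w(F)\geq3L$, and (T1) gives $w(C)<3L$.

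Now let $w(C)\leq L/10$. Let $E_0$ consist of the vertices outside $C$ with fewer than $d^{0.8}$ neighbors in $M(C)$. By (T2), $|E_0|<t$, so $w(E_0)<d^{-1/3}$. Assign the vertices of $M(C)$ independently to at most one of the sets $F_j$, to each with probability $d^{-0.7}$. A vertex outside $C\cup E_0$ has no neighbor in a given $F_j$ with probability at most $\exp(-d^{0.1})$. By Markov's inequality, for some outcome we have $w(F)\leq100d^{0.3}$ and $w(V\setminus(C\cup F\cup Q))\leq2d^{-1/3}$. Thus $w(V\setminus Q)<d^{0.4}$. If $M(Q)$ contained a $t$-set $E$, then $N(E)\subset V\setminus Q$ would contradict (T2). So $w(M(Q))<d^{-1/3}$, and both sets are colorable by thinness.
\end{proof}

\subsection{Comparing cardinalities}

In this subsection and the next one, $p\leq d^{-4}$, and $d$ exceeds a large constant. Define the {\it value} of a set by $v(X)=d\,w(X)=d^2|X|/n$. One vertex has value at most $d^{-3}$. Put $\varepsilon=d^{-1/5}$ and define $\tau$ by $\tau e^\tau=d$, so that $\tau=L-\ln\tau$.

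Given $X$, put
$$
W_0=N(X),\qquad W_{i+1}=M(W_i)\setminus(X\cup W_0\cup\ldots\cup W_i),\quad i=0,1,2.
$$
Given $R$, let $R_i$ be the set of vertices at distance exactly $i$ from $R$, and let $B(R)=V\setminus(R\cup R_1\cup R_2\cup R_3)$. For fixed $X$ or $R$, we reveal these sets in order, at each step exposing the edges that touch the previous set. Each size is then conditionally binomial, with a mean $\bar m$ determined by the earlier sizes. A typical graph is {\it good} if the following hold.
\begin{itemize}
\item[(G1)] If $v(X)\leq L^2$, then each $|W_i|$ is within $\varepsilon(\bar m+n/d)$ of its conditional mean $\bar m$.
\item[(G2)] If $v(R)\leq L^2/d$, then each of $|R_1|$, $|R_2|$, $|B(R)|$ is within $\varepsilon(\bar m+n/d^2)$ of its conditional mean $\bar m$.
\item[(G3)] If $v(R)\leq L^2/d$, $B=B(R)$, and an integer $0\leq k\leq L$ satisfies $w(B)^{k+1}\leq1/(d^2L)$, then the vertices outside $B$ with more than $k$ neighbors in $B$ send at most $17n/(d^2L)$ edges to $B$.
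\end{itemize}

\begin{lemma}\label{good}
$G$ is good with probability at least $1-\exp(-n/d^3)$.
\end{lemma}

\begin{proof}
There are at most $\exp(2L^3n/d^2)$ sets $X$, and each violates (G1) with probability at most $8\exp(-n/(3d^{1.4}))$. There are at most $\exp(3L^3n/d^3)$ sets $R$, and each violates (G2) with probability at most $6\exp(-n/(3d^{2.4}))$.

For (G3), expose the edges touching $R\cup R_1\cup R_2$ and put $\lambda=w(B)\leq1$. Outside $B$, only vertices of $R_3$ have neighbors in $B$, and these edges are unexposed. For such a vertex, let $\xi$ be its number of neighbors in $B$ if this exceeds $k$, and $0$ otherwise. Then
$$
\E e^\xi\leq1+\sum_{j>k}(e\lambda)^j/j!\leq\exp(16\lambda^{k+1}).
$$
By independence and Markov's inequality, the failure probability for given $R,k$ is at most $\exp(-n/(d^2L))$. A union bound and Lemma~\ref{typical} finish the proof.
\end{proof}

Write $w_i=w(W_i)$. In a good graph, if $v(X)\leq L^2$, then
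\begin{equation}\label{orbit}
w_0=v(X)+O(\varepsilon L^2),\qquad w_{i+1}=\tau e^{\tau-w_i}(1+O(\varepsilon))+O(\varepsilon),
\end{equation}
where the second relation holds as long as $w_0,\ldots,w_i\leq L^2$. If $x=d\,v(R)\leq L^2$, then $v(R_1)$ and $w(R_2)$ both equal $x+O(\varepsilon L^2)$. Hence
\begin{equation}\label{far}
v(N[R])=x+O(\varepsilon L^2),\qquad v(B(R))=d^2e^{-x}(1+O(\varepsilon L^2))+O(\varepsilon).
\end{equation}

We define three relations.
\begin{itemize}
\item $\Thr(X)$: the sets $N[X]$, $W_1$, $W_2$, $W_3$ all satisfy $\Small$.
\item $\Eq(X,Y)$: there are partitions $X=X_1\sqcup\ldots\sqcup X_4$, $Y=Y_1\sqcup\ldots\sqcup Y_4$ and sets $Z_i$ disjoint from $X\cup Y$ such that $\Thr(X_i\cup Z_i)$ and $\Thr(Y_i\cup Z_i)$ for all $i$.
\item $\Far(X,B)$: there is a set $R$ with $\Eq(X,N[R])$ and $B=B(R)$.
\end{itemize}

\begin{lemma}\label{tests}
In a good graph:
\begin{itemize}
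\item[(a)] $\Thr(X)$ implies $v(X)=\tau+O(1/L)$;
\item[(b)] $\Eq(X,Y)$ implies $v(X),v(Y)\leq4L$ and $v(X)=v(Y)+O(1/L)$;
\item[(c)] $\Far(X,B)$ implies that $B=B(R)$ for some $R$ with $v(R)\leq L^2/d$, and that $v(B)=d^2e^{-v(X)}(1+O(1/L))+O(1/L)$.
\end{itemize}
In a thin good graph, $\Thr(X)$ holds if $|v(X)-\tau|\leq L^{-3}$, and $\Eq(X,Y)$ holds if $v(X),v(Y)\leq3L$ and $|v(X)-v(Y)|\leq L^{-4}$.
\end{lemma}

\begin{proof}
Assume $\Thr(X)$. By Lemma~\ref{small} and (T4), $v(X)\leq L^2$ and all $w_i\leq150L$. We apply~(\ref{orbit}) backwards. From $w_3\leq150L$ we get $w_2\geq\tau-O(1)$. So $w_2=\Theta(\tau)$, which gives $w_1=\tau+O(1)$. This in turn gives $w_0=\tau+O(1/L)$, proving (a). Part (b) follows at once.

For (c), we have $v(N[R])\leq4L$. If $v(R)>L^2/d$, choose $R'\subset R$ with $L^2-1\leq d\,v(R')\leq L^2$. By~(\ref{far}), $v(N[R'])>4L$, a contradiction. So~(\ref{far}) applies to $R$, and (c) follows from (b).

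If $|v(X)-\tau|\leq L^{-3}$, then~(\ref{orbit}) gives $w_i=\tau+O(L^{i-3})$ for $i=0,\ldots,3$. Hence $\Thr(X)$ holds by Lemma~\ref{small}. For $\Eq$, split $X$ and $Y$ as evenly as possible. All parts have value less than $\tau$, and we take $Z_i$ of value $\tau-v(X_i)$, up to rounding.
\end{proof}

\subsection{Defining arithmetic}

A {\it system} is a finite list of equations of the forms
$$
x+y=z,\qquad x=\tau,\qquad y=d^2e^{-x}
$$
in non-negative real unknowns. To {\it test} a system, represent each unknown by a set variable and replace the three forms, respectively, by
$$
\exists X'\exists Y'\ \ X'\cap Y'=\varnothing\wedge\Eq(X,X')\wedge\Eq(Y,Y')\wedge\Eq(X'\cup Y',Z),
$$
$$
\Thr(X),\qquad\exists B\ \ \Far(X,B)\wedge\Eq(B,Y).
$$
In a good graph, the values of sets that pass the test satisfy the equations up to the errors in Lemma~\ref{tests}. Conversely, suppose that the system has an exact solution with all coordinates in $[0,2L]$. Then, in a thin good graph, any sets of the corresponding sizes $\lfloor xn/d^2\rfloor$ pass the test. For the third form, this follows from~(\ref{far}) with $|R|=\lfloor xn/d^3\rfloor$.

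With auxiliary unknowns, systems express the following conditions:
\begin{center}
\begin{tabular}{lll}
$x=0$ & by & $x+x=x$,\\
$x\leq y$ & by & $x+u=y$,\\
$x=L$ & by & $x+\tau=u$,\quad $\tau=d^2e^{-u}$,\\
$y=e^x$ & by & $x+u=L+L$,\quad $y=d^2e^{-u}$,\\
$z=xy$ (for $x,y\geq1$) & by & $x=e^a$,\quad $y=e^b$,\quad $z=e^{a+b}$.
\end{tabular}
\end{center}
They also express $1=e^0$, and hence every fixed integer. In a good graph, the tests force the first three conditions up to an additive error $O(1/L)$, and the last two up to a factor $1+O(1/L)$. It remains to recognize integers.

\begin{lemma}\label{int}
There is a definable property $\Int$ such that, in a good graph, $\Int(Y)$ implies that $v(Y)\leq2\ln L$ and that $v(Y)$ is within $L^{-1/2}$ of an integer. If $r\in[3,\ln L]$ is an integer and $Y$ is a fixed set of size $\lfloor rn/d^2\rfloor$, then $\Int(Y)$ holds in $G$ with probability tending to $1$, uniformly as $d\to\infty$.
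\end{lemma}

\begin{proof}
Let $Y$ represent the unknown $r$. The formula $\Int(Y)$ says that the system
$$
3\leq r,\qquad e^r\leq L,\qquad ru=2L,\qquad x+r=L+u,\qquad y=1
$$
passes its test, with some sets $X$ and $H$ representing $x$ and $y$, and that for some $B$,
$$
\Far(X,B),\qquad H\cap B=\varnothing,\qquad\Eq(N(H)\cap B,\,Y).
$$

Assume $\Int(Y)$ and write $r=v(Y)$. Then $3-O(1/L)\leq r\leq2\ln L$ and $v(X)=L+2L/r+O(\ln L)$. By Lemma~\ref{tests}(c), $\lambda=w(B)$ satisfies $\ln(1/\lambda)=2L/r+O(\ln L)$. Put $k=\lfloor r+L^{-1/2}\rfloor$. Then
$$
(k+1)\ln(1/\lambda)\geq(r+L^{-1/2})\Bigl(\frac{2L}r-O(\ln L)\Bigr)\geq2L+\ln L.
$$
By (G3), $v(N(H)\cap B)\leq k\,v(H)+17/L$. Hence $r\leq k+O(\ln L/L)$, and so $|r-k|\leq L^{-1/2}$.

Conversely, let $r\in[3,\ln L]$ be an integer. The system has an exact solution with $x=L+2L/r-r$. Fix $R$ of size $\lfloor xn/d^3\rfloor$, expose the edges touching $R\cup R_1\cup R_2$, and put $B=B(R)$. By~(\ref{far}), a.a.s.
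$$
\lambda=w(B)=e^{r-2L/r}(1+O(\varepsilon L^2)),\qquad|R_3|=(1-o(1))n.
$$
In particular, $d^{-2/3}\leq\lambda=o(1)$. The vertices of $R_3$ independently have exactly $r$ neighbors in $B$ with probability at least
$$
(\lambda/r)^r(1-\lambda)=(1+o(1))(e^r/r)^rd^{-2}\geq2d^{-2}.
$$
So a.a.s. there are at least $\lfloor n/d^2\rfloor$ such vertices. Let $H$ consist of the first $\lfloor n/d^2\rfloor$ of them. Given $H$, their neighborhoods in $B$ are independent uniform $r$-sets. The expected sum of the sizes of their pairwise intersections is at most $|H|^2r^2/|B|\leq|H|r^2d^{-1/3}$. By Markov's inequality, a.a.s. $v(N(H)\cap B)=r+O(d^{-1/5})$. As $G$ is a.a.s. thin and good, all the required conditions hold.
\end{proof}

We need the bounded form of the Davis--Putnam--Robinson--Matiyasevich theorem:
\begin{quote}
{\it For every elementary $\A$ there are $g\in\mathbb{N}$ and an integer polynomial $f(z,\bar y)$ such that $f(z,\bar y)=0$ has a solution in non-negative integers $\bar y$ if and only if $z\in\A$, and in that case it has one with all $y_i\leq\exp_g(z)$.}
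\end{quote}
This follows from the provability of that theorem in $I\Delta_0+\exp$~\cite{GD} together with Parikh's bounding theorem~\cite{Parikh}.

\begin{lemma}\label{core}
For every elementary $\A$ there are $j\in\mathbb{N}$ and a two-variable sentence $\phi_0$ such that the following holds for $p\leq d^{-4}$ and large $d$. If $d$ is $j$-negative, then $\Pp(G\models\phi_0)\leq\exp(-n/d^3)$. If $d$ is $j$-positive, then $\Pp(G\models\phi_0)\to1$ uniformly as $d\to\infty$.
\end{lemma}

\begin{proof}
Rewrite $f(z,y_1-3,y_2-3,\ldots)=0$ as $f_1(z,\bar y)=f_2(z,\bar y)$, where $f_1,f_2$ have non-negative integer coefficients. The sentence $\phi_0$ says that some sets pass the test of
$$
f_1(z,\bar y)=f_2(z,\bar y),\qquad y_i\geq3,\qquad z+1\geq\ln_{g+3}d,
$$
and that the sets representing $z$ and the $y_i$ satisfy $\Int$. Here the iterated logarithm is expressed by $x_1=L$, $x_i=e^{x_{i+1}}$, which the test forces up to $o(1)$. Put $j=g+4$.

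Suppose that a good graph satisfies $\phi_0$, and round the values of $z$ and the $y_i$ to the nearest integers. On these integers, $f_1$ and $f_2$ differ by at most $L^{-1/2}(\ln L)^{O(1)}<1$, so they are equal. Hence $\A$ contains an integer of $[\ln_{g+3}d-2,d]$, and $d$ is not $j$-negative. Lemma~\ref{good} gives the first claim.

If $d$ is $j$-positive, then $z=\lfloor\ln_{g+3}d\rfloor\in\A$, and there is a solution with $3\leq y_i\leq\ln_3d+3\leq\ln L$. All auxiliary unknowns then lie in $[0,2L]$, and Lemma~\ref{int} gives the second claim.
\end{proof}

\subsection{Knots}

The next structure is a variant of the triples in~\cite{AZ}. Let $A_1,A_2,A_3,B$ be disjoint sets. Suppose that pairs of vertices from different sets are {\it linked} independently with probability $\rho$. A {\it knot} is a triple of sets $X_i\subset A_i$ such that
\begin{itemize}
\item any two vertices from different sets $X_i$ are linked;
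\item for each $i$, no vertex of $B$ is linked to all of $X_i$.
\end{itemize}
Put $b=|B|$, $\mu(k)=b\rho^k$ and $\pi(\mu,k)=e^{-\mu}\mu^k/k!\leq1$.

\begin{lemma}\label{knots}
(a) If all $|A_i|\leq\gamma b$, then the expected number of knots with parts of sizes $k_1,k_2,k_3$ is at most
$$
\gamma^{k_1+k_2+k_3}\,\pi(\mu(k_1),k_2)\,\pi(\mu(k_2),k_3)\,\pi(\mu(k_3),k_1).
$$
(b) Let all $|A_i|\geq a\geq b$, and let $\lambda=a\rho^k\geq k\geq1$. Suppose that $\lambda^2\rho^{k/2}\to0$ and $k!\,e^{\mu(k)}\lambda^{-k}\to0$. Then, for every fixed $K$, a.a.s. there are $K$ vertex-disjoint knots with all parts of size $k$.
\end{lemma}

\begin{proof}
The expectation in (a) equals $\rho^{k_1k_2+k_2k_3+k_3k_1}\prod_i\binom{|A_i|}{k_i}(1-\rho^{k_i})^b$. The bound follows from $\binom{|A_i|}{k_i}\leq(\gamma b)^{k_i}/k_i!$ and $(1-\rho^{k_i})^b\leq e^{-\mu(k_i)}$.

For (b), assume $|A_i|=a$. Put $\theta=\rho^k$ and $\mu=\mu(k)\leq\lambda$, and let $Z$ count the knots with parts of size $k$. Consider two triples whose parts overlap in $j_1,j_2,j_3$ vertices. The probability that both are knots, divided by the product of the two probabilities, is
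$$
\rho^{-j_1j_2-j_2j_3-j_3j_1}\prod_i\left(\frac{1-2\theta+\theta^2\rho^{-j_i}}{(1-\theta)^2}\right)^b.
$$
Since $j_1j_2+j_2j_3+j_3j_1\leq\sum j_i^2$, such pairs contribute at most $T_{j_1}T_{j_2}T_{j_3}$ to $\E Z^2/(\E Z)^2$, where
$$
T_j=\frac{\binom kj\binom{a-k}{k-j}}{\binom ak}\,\rho^{-j^2}\exp\left(\frac{\mu\theta(\rho^{-j}-1)}{(1-\theta)^2}\right).
$$
We have $T_0\leq1$. Both $k^2/a$ and $\mu\theta$ are at most $\lambda\theta=o(1)$, so, uniformly in $j\geq1$,
$$
T_j\leq(1+o(1))\binom kj\frac{k!}{(k-j)!}\,\lambda^{-j}\rho^{j(k-j)}\exp(\mu\rho^{k-j}).
$$
For $1\leq j\leq k/2$ this gives $T_j\leq2(k\sqrt\theta)^j$. For $j>k/2$ it gives $T_j\leq2\,k!\,e^\mu\lambda^{-k}(k\lambda\sqrt\theta)^{k-j}$. Hence $\sum_{j\geq1}T_j\to0$, and the expected number of ordered intersecting pairs of knots is $o((\E Z)^2)$.

Disjoint triples are knots independently, so a.a.s. $Z\geq\E Z/2$ by Chebyshev's inequality. By Markov's inequality, a.a.s. fewer than $Z^2/K^2$ ordered pairs of knots intersect. Then $K$ knots chosen independently at random are pairwise disjoint with positive probability.
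\end{proof}

\subsection{Proof of Theorem~\ref{sparse}}

Take $j$ and $\phi_0$ from Lemma~\ref{core}. We apply $\phi_0$ to an induced subgraph of weight about $L$, for which there are so few choices that a union bound is possible. We repeatedly use the following remark: if $L/11\leq D\leq d$ and $d$ is large and $(i+2)$-positive (negative), then $D$ is $i$-positive (negative).

\medskip
\noindent{\it Step 1: neighborhoods of sets.} Let $\phi_1$ say that, for some $X$,
$$
\Small(N[X]),\qquad\Small(M(N[X])),\qquad G[N(X)]\models\phi_0.
$$
Let $p\leq L^{-5}$, and let $d$ be large and $(j+2)$-negative. In a typical graph, the first two conditions give $w(X)\leq L^2/d$ and $D=w(N(X))\in[L/11,150L]$, by (T4) and~(\ref{light}). For fixed $X$, given $N(X)$, the graph $G[N(X)]$ is distributed as $G(D/p,p)$, and $p\leq D^{-4}$. By Lemma~\ref{core},
\begin{equation}\label{err}
\Pp(G\models\phi_1)\leq e^{-1/p}+\exp\left(\frac{2L^3}{dp}-\frac1{p(150L)^2}\right)\leq\exp\left(-\frac1{pL^3}\right).
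\end{equation}

Now let $d\to\infty$ be $(j+2)$-positive, with $p\leq L^{-5}$ and $dp\leq2L$. Fix $X$ of size $\lceil1.5L/(dp)\rceil$. Then a.a.s. $w(N(X))\in[1.4L,3.6L]$, and given this, the expected weight of $M(N[X])$ is at most $d^{-0.4}$. By Lemmas~\ref{small} and~\ref{core}, a.a.s. $G\models\phi_1$.

\medskip
\noindent{\it Step 2: neighborhoods of vertices.} For $1\leq i\leq8$, put
$$
\phi_{i+1}=\phi_1\vee\exists c\ \bigl[\Small(M(N[c]))\wedge G[N(c)]\models\phi_i\bigr].
$$
We claim that, for $p\leq L^{-5}$ and large $d$:
\begin{itemize}
\item if $d$ is $(j+2i)$-negative, then $\Pp(G\models\phi_i)\leq(n+2)^{i-1}\exp(-1/(pL^3))$;
\item if $d\to\infty$ is $(j+2i)$-positive and $dp^i=O(1)$, then a.a.s. $G\models\phi_i$.
\end{itemize}
Step 1 is the case $i=1$. Consider $\phi_{i+1}$. In a typical graph, $\Small(M(N[c]))$ gives $D=w(N(c))\in[L/11,d]$. So the first claim follows from~(\ref{err}), the induction hypothesis for $G(D/p,p)$, and a union bound over $c$.

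For the second claim, Step 1 applies if $dp\leq2L$. Otherwise fix $c$. Then a.a.s. $D=(1+o(1))dp\geq1.9L$, so that $w(M(N[c]))\leq1$ a.a.s. and $Dp^i=O(1)$. The induction hypothesis applies to $G[N(c)]$.

If $p\leq\ln^{-5}n$, then $1/(pL^3)\geq\ln^2n$. So $\phi_9$ is a.a.s. false whenever $d$ is $(j+18)$-negative. It is a.a.s. true if $d$ is $(j+18)$-positive and $p\leq n^{-1/10}$.

\medskip
\noindent{\it Step 3: knots.} Given distinct vertices $c_0,\ldots,c_5$, we classify the remaining vertices. For $i=1,2,3$, let $A_i$ consist of those whose only neighbor among $c_0,\ldots,c_3$ is $c_i$. Let $B$ consist of those whose only neighbor among $c_0,\ldots,c_5$ is $c_0$. Call two vertices linked if they are non-adjacent, so that $\rho=1-p$. Let $\phi'$ say that $G$ contains $K_{12}$ and that, for some $c_0,\ldots,c_5$, there is a knot $(X_1,X_2,X_3)$ with $\Small(X_i)$ for all $i$ and $G[X_1]\models\phi_0$.

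The threshold for containing $K_{12}$ is $n^{-2/11}$. So $\phi'$ is a.a.s. false for $p<n^{-1/5}$. Let $n^{-1/5}\leq p\leq\ln^{-5}n$. By the Chernoff bound, a.a.s. for all choices of the $c_i$,
\begin{equation}\label{sizes}
|A_i|=d\rho^3(1+O(n^{-1/3})),\qquad b=d\rho^5(1+O(n^{-1/3})).
\end{equation}
Fix the $c_i$, expose the edges touching them, and assume~(\ref{sizes}). Note that $n^{-1/3}=o(p)$.

Let $d$ be $(j+2)$-negative. By Lemma~\ref{small}, only knots with all $k_i\leq150L/p$ matter. In Lemma~\ref{knots}(a) we may take $\gamma=e^{3p}$, so $\gamma^{k_1+k_2+k_3}\leq d^{1350}$. If $pk_1\leq L/10$, then $\mu(k_1)\geq n^{0.6}$ and $k_2\leq n^{0.3}$, so $\pi(\mu(k_1),k_2)\leq e^{-\sqrt n}$. Otherwise $D=pk_1\in[L/10,150L]$. Being a knot does not depend on the edges inside $X_1$. By Lemma~\ref{core}, these edges satisfy $\phi_0$ with probability at most $\exp(-1/(pD^2))=\exp(-\Omega(\ln^3n))$. Summing over the $n^{O(1)}$ choices of the $c_i$ and $k_i$, we see that $\phi'$ is a.a.s. false.

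Let $d$ be $(j+2)$-positive and $p\geq n^{-1/10}$. Take the least $k$ with $\mu(k)\leq k$. Then $pk\leq2L$, so $k\leq n^{0.11}$ and $\rho^k\leq k/b\leq n^{-0.78}$. In particular, $pk\geq0.7\ln n$. Put $a=\min|A_i|$. By~(\ref{sizes}) and the minimality of $k$,
$$
2k\geq\lambda=a\rho^k>\frac ab\,\rho\,(k-1)\geq ke^{p/2}.
$$
Therefore $\lambda^2\rho^{k/2}\leq4n^{-0.17}$ and $k!\,e^{\mu(k)}\lambda^{-k}\leq3\sqrt k\,e^{-pk/2}\to0$. By Lemma~\ref{knots}(b), a.a.s. there is a knot with parts of size $k$. Take the first one in a fixed order. The edges inside $X_1$ are still unexposed, so Lemmas~\ref{small} and~\ref{core} show that $\phi'$ is a.a.s. true.

The theorem holds with $\phi=\phi_9\vee\phi'$ and $h=j+18$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{dense}}

Given distinct vertices $c_1,\ldots,c_s$, let $U_i$ consist of the remaining vertices whose only neighbor among $c_1,\ldots,c_s$ is $c_i$. Let $B$ be the union of the first $m$ sets $U_i$. Let $A_1,A_2,A_3$ be the unions of the following three groups of $m+1$ sets. Now call two vertices linked if they are adjacent, so that $\rho=p$. The sentence $\psi$ says that, for some $c_1,\ldots,c_s$, there are $K=10^6$ vertex-disjoint knots.

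Put $q=\ln(1/p)>1/2$. The assumption on $x$ gives $q(x+1)=\ln n-\ln x+O(1)$. Hence $x=O(\ln n)$, $qx=(1+o(1))\ln n$ and $p=n^{-o(1)}$. By the Chernoff bound, a.a.s. for all choices of the $c_i$,
$$
b=(1+o(1))\beta,\qquad|A_i|=(1+1/m+o(1))\beta.
$$
Below we condition on the edges touching the $c_i$ and assume these estimates. Then $\mu(k)=(1+o(1))xp^{k-x}$, uniformly in $k$.

If $x=k$ is an integer, then $\mu(k)=(1+o(1))k$, $\lambda=(1+1/m+o(1))k$ and $\rho^k=n^{-1+o(1)}$. So Lemma~\ref{knots}(b) applies, and $\psi$ is a.a.s. true.

Let $x+\frac12$ be an integer. A fixed subset of $A_i$ of size at most $0.9x$ has no common neighbor in $B$ with probability at most $\exp(-n^{0.1-o(1)})$. There are $\exp(O(\ln^2n))$ choices of this set and of the $c_i$. Moreover, the expected number of copies of $K_{\lceil1.8x\rceil,\lceil3x\rceil}$ in $G$ is at most $n^{4.8x+2}p^{5.4x^2}\to0$. So a.a.s. all parts of all knots have sizes in $(0.9x,3x)$.

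Among three such sizes, two cyclically consecutive ones, say $k_1$ and $k_2$, lie on the same side of $x$. Both are at distance at least $1/2$ from $x$. So $y=\ln(k_2/\mu(k_1))$ satisfies $|y|\geq q/2-o(1)\geq0.4q>1/5$. By convexity, $y-1+e^{-y}\geq0.09|y|$ for $|y|\geq1/5$. Therefore
$$
\pi(\mu(k_1),k_2)\leq\exp\bigl(-k_2(y-1+e^{-y})\bigr)\leq e^{-0.03qx}.
$$
With $\gamma=1+1/m+o(1)$ we have $\gamma^{9x}\leq e^{0.01qx}$. By Lemma~\ref{knots}(a), the expected number of knots with these sizes is at most $(3x)^3e^{-0.02qx}\leq n^{-1/100}$. Disjoint triples are knots independently, so
$$
\Pp(G\models\psi)\leq o(1)+n^{s-K/100}\to0.\eqno\Box
$$

\subsection{Proof of Theorem~\ref{one}}

Put $T(0)=1$ and $T(i+1)=2^{T(i)}$. Let $\A$ consist of the integers in the intervals $[T((2i)^2),T((2i+1)^2))$, $i\geq0$. This set is elementary. Take $\phi,h$ from Theorem~\ref{sparse} and $\psi$ from Theorem~\ref{dense}. Our four sentences are $\phi$, $\psi$, and the sentences saying that the complement of the graph satisfies $\phi$ or $\psi$. Thus we may replace $p$ by $1-p$.

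Suppose first that $\min\{p,1-p\}\leq\ln^{-5}n$ for all large $n$. By smoothness, we may assume that $p\leq\ln^{-5}n$ for all large $n$. Both $\A$ and its complement contain all integers of $[z,\exp_{h+1}(z)]$ for arbitrarily large $z$. Since $d\to\infty$ and $d(n+1)/d(n)\to1$, the first $n$ with $d\geq\exp_h(z)$ has $d\leq\exp_{h+1}(z)$ when $z$ is large. So $d$ is $h$-positive infinitely often and $h$-negative infinitely often, and $\phi$ is as required.

Otherwise, we may assume that $\ln^{-5}n<p\leq1/2$ for infinitely many $n$. Let $\kappa(n)$ be the positive root of $\beta p^\kappa=\kappa$. Whenever $\ln^{-5}n<p\leq0.6$, we have $\kappa=(1+o(1))\ln n/\ln(1/p)$. In particular, $\kappa$ is unbounded.

Take a large $n_0$ with $\ln^{-5}n_0<p(n_0)\leq1/2$. Let $n_1$ be the first $n>n_0$ with $\kappa(n)\geq\kappa(n_0)+2$. We claim that $p\leq0.6$ on $[n_0,n_1]$. Indeed, if $n'$ is the first exception, then $p(n'-1)=0.6-o(1)$, and
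$$
\kappa(n'-1)=(1+o(1))\frac{\ln n'}{\ln(5/3)}>\kappa(n_0)+2,
$$
contrary to the choice of $n_1$.

Let $x$ be either $\lfloor\kappa(n_0)\rfloor+1$ or $\lfloor\kappa(n_0)\rfloor+\frac32$. Let $n\in(n_0,n_1]$ be the first integer with $\kappa(n)\geq x$. Then $\beta p^x<x$ at $n-1$, and $\beta p^x\geq x$ at $n$. Since $x=O(\ln n)$ and $p$ is smooth, $\beta p^x$ changes by a factor $1+o(1)$ in this step. So $\beta p^x=(1+o(1))x$ at $n$. Letting $n_0\to\infty$, Theorem~\ref{dense} shows that $\psi$ is as required.\hfill$\Box$

\section{Related results}
\label{related}

\subsection{Minimum number of variables}

An EMSO sentence with one vertex variable cannot see any edge. Its truth depends only on $n$ and is eventually constant. So, for every $p$ in Theorem~\ref{one}, the minimum number of FO variables needed for non-convergence equals 2, and so does the minimum FO quantifier depth. Our sentences have many more monadic variables than those of~\cite{PZ,AZ}, and we have not tried to reduce this number.

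\subsection{Other $p$}

For $p=n^{-\alpha}$ with $\alpha\geq1$, even the MSO convergence law holds; see~\cite[Section 1]{EZ} and the references there. Together with Theorem~\ref{one}, this settles all powers of $n$.

\begin{corollary}
For $\alpha>0$, two-variable sentences obey the convergence law on $G(n,n^{-\alpha})$ if and only if $\alpha\geq1$. One sentence is a counterexample for all $\alpha<1$.
\end{corollary}

For the zero-one law, which Le Bars originally asked about, bounded degrees are covered too.

\begin{corollary}
If $p$ is smooth and $np(1-p)\not\to0$, then two-variable sentences do not obey the zero-one law on $G(n,p)$.
\end{corollary}

\begin{proof}
If $np(1-p)\to\infty$, apply Theorem~\ref{one}. Otherwise, by smoothness, $np$ or $n(1-p)$ tends to some $c\in(0,\infty)$ along a subsequence. Along it, the graph or its complement contains a triangle with limiting probability $1-e^{-c^3/6}$. This property is definable using three singleton sets.
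\end{proof}

In the sparse range, the sequence $p$ may be completely irregular.

\begin{corollary}\label{irregular}
Let $\omega:\mathbb{N}\to\mathbb{N}$ be computable, non-decreasing and unbounded. There is a two-variable sentence whose probability has lower limit $0$ and upper limit $1$ for every sequence $p$ with $\omega(n)/n\leq p\leq\ln^{-5}n$ for large $n$.
\end{corollary}

\begin{proof}
Fix a Turing machine that, on input $z$, finds some $n\geq z$ with $\omega(n)\geq\exp_z(z)$ and halts after more than $n$ steps in total. Put $z_0=1$, and let $z_{i+1}$ be its running time on $z_i$. Let $\A$ consist of the integers in the intervals $[z_{2i},z_{2i+1})$. Membership of $z$ is decided by at most $z$ simulations of at most $z$ steps each, so $\A$ is elementary. Take $\phi,h$ from Theorem~\ref{sparse}. For large $i$, the number $n$ found on input $z_i$ satisfies $[\ln_h(np),np]\subset[z_i,z_{i+1})$. So along these $n$, the number $np$ is alternately $h$-positive and $h$-negative.
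\end{proof}

We leave two questions open. The first is whether smoothness is needed when $\ln^{-5}n<p\leq1/2$. The second is whether two-variable sentences obey the convergence law on $G(n,c/n)$ for a constant $c>1$. Our method does not reach this case, because the precision of $\Eq$ is limited by the average degree. If the law holds for an unbounded set of constants $c$, then a diagonal argument gives a sequence with $np\to\infty$ for which it holds. So the lower bound in Corollary~\ref{irregular} cannot be weakened to $np\to\infty$ unless the law fails for all large constants $c$.

\end{document}
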